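# Clark measures of arbitrary inner functions on the polydisk: the range of the Clark embedding and the exceptional set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Bergqvist, Bickel, Cima and Sola described the Clark measures of rational inner functions on the bidisk and decided when the Clark embedding is unitary. Calzi extended this to rational inner functions in any dimension. We remove the rationality hypothesis. For every inner function on $\mathbb D^d$ and every parameter, we decompose the Clark measure and compute the exact range of the Clark embedding. For inner functions depending on all variables, we also determine the possible sets of parameters at which the embedding is not unitary. They are exactly the countable unions of Beurling–Carleson sets.

## 1. Introduction

Let $m$ denote normalized Haar measure on any torus, and let $f^*(\zeta)=\lim_{r\to1}f(r\zeta)$ wherever the limit exists. For $|u|\le 1$ and $\alpha\in\mathbb T$ put
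$$P(u,\alpha)=\frac{1-|u|^2}{|\alpha-u|^2}\quad(u\neq\alpha),\qquad P(\alpha,\alpha)=0 .$$
For a holomorphic map $b:\mathbb D^n\to\mathbb D$, the *Clark measure* $\sigma_\alpha[b]$ is the positive measure on $\mathbb T^n$ whose Poisson integral is $P(b(z),\alpha)$. Its singular part is denoted $\sigma^s_\alpha[b]$. To a unimodular constant we assign the zero measure.

Throughout, $d\ge2$, $\phi$ is a nonconstant inner function on $\mathbb D^d$, and $\sigma_\alpha=\sigma_\alpha[\phi]$. Let $K_\phi=H^2(\mathbb D^d)\ominus\phi H^2(\mathbb D^d)$ and $C_w(z)=\prod_j(1-\bar w_jz_j)^{-1}$. Doubtsov [D, Theorem 3.1] proved that
$$J_\alpha:\ (1-\overline{\phi(w)}\phi)\,C_w\longmapsto(1-\alpha\overline{\phi(w)})\,C_w$$
extends to an isometry $K_\phi\to L^2(\sigma_\alpha)$. Its range is the closed span of the kernels $C_w$, which is the closure $H^2(\sigma_\alpha)$ of the holomorphic polynomials. Unlike in the disk, $J_\alpha$ need not be onto. Define the *exceptional set*
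$$\mathcal E(\phi)=\{\alpha\in\mathbb T: J_\alpha\text{ is not unitary}\}.$$

### Previous results

* Anderson, Bergqvist, Bickel, Cima and Sola [ABBCS], extending [BCS], treated rational $\phi$ on $\mathbb D^2$. They wrote $\sigma_\alpha$ as a sum of measures on graphs, with weights $1/|\partial_2\phi|$, and multiples of Lebesgue measure on vertical lines (Theorems 3.3 and 3.8). They proved that $\alpha\in\mathcal E(\phi)$ if and only if $\mathcal C_\alpha=\operatorname{clos}\{\phi^*=\alpha\}$ contains a horizontal or vertical line (Theorems 4.2 and 4.3). In this case $\mathcal E(\phi)$ is finite.
* Calzi [C] treated rational $\phi$ in every dimension. He showed that $\sigma_\alpha=c|\nabla\phi|^{-1}\mathcal H^{d-1}|_{\mathcal C_\alpha}$. He also showed that $\alpha\in\mathcal E(\phi)$ if and only if $\mathcal C_\alpha$ contains a coordinate cylinder over a real algebraic hypersurface of $\mathbb T^{d-1}$. This is the strongest unitarity criterion I know of.
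* Jacobsson [J] computed Clark measures for special non-rational families. Nedic and Saksman [NS] showed that when some variables of a positive pluriharmonic function are frozen, the singular part of the resulting representing measure does not depend on their values. Related decompositions on $\mathbb T^2$ appear in [Bq].

For general inner functions, unitarity of $J_\alpha$ is taken as a hypothesis in the construction of Clark unitaries in [ABLS].

### New results

For $S\subsetneq[d]=\{1,\dots,d\}$, let $b_S$ be the function of the variables $(z_k)_{k\notin S}$ obtained from $\phi$ by setting $z_j=0$ for all $j\in S$. For fixed $\alpha$, put $\nu_S=\sigma^s_\alpha[b_S]$, and let $m_S$ be Haar measure on $\mathbb T^S$. We abbreviate $b_j=b_{\{j\}}$ and $\nu_j=\nu_{\{j\}}$.

When $j$ is fixed, we write $z=(z',z_j)$ and $\pi_j(z)=z'$. The slice $\phi_{\zeta'}(w)=\lim_{r\to1}\phi(r\zeta',w)$ exists for almost every $\zeta'\in\mathbb T^{d-1}$ (see Section 2).

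**Theorem A.** *Let $\phi$ be any nonconstant inner function on $\mathbb D^d$, and let $\alpha\in\mathbb T$.*

*(a) For each $j$ and each $f\in C(\mathbb T^d)$,*
$$\int f\,d\sigma_\alpha=\int_{\mathbb T^{d-1}}\int_{\mathbb T}f(\zeta',\eta)\,d\sigma_\alpha[\phi_{\zeta'}](\eta)\,dm(\zeta')+\int f\,d(\nu_j\otimes m).\tag{1}$$

*(b) There is a decomposition $\sigma_\alpha=\sum_{S\subsetneq[d]}\tau_S\otimes m_S$ into mutually singular positive measures, given by*
$$\tau_S\otimes m_S=\sum_{S\subseteq T\subsetneq[d]}(-1)^{|T\setminus S|}\,\nu_T\otimes m_T .$$

*(c) Inside $L^2(\sigma_\alpha)=\bigoplus_S L^2(\tau_S)\otimes L^2(\mathbb T^S)$, the range of the Clark embedding is*
$$J_\alpha K_\phi=\bigoplus_{S\subsetneq[d]}L^2(\tau_S)\otimes H^2(\mathbb T^S).$$
*The summand for $S=\emptyset$ is $L^2(\tau_\emptyset)$.*

**Corollary B.** *The following are equivalent.*

1. *$J_\alpha$ is unitary.*
2. *Each of the $d$ marginals $(\pi_j)_*\sigma_\alpha$ is absolutely continuous.*
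3. *$\int_{\mathbb T^{d-1}}P(b_j^*,\alpha)\,dm=P(\phi(0),\alpha)$ for $j=1,\dots,d$.*
4. *$\sigma_\alpha$ dominates no nonzero positive measure that is invariant under all rotations of one coordinate.*

*If these conditions fail, the range of $J_\alpha$ has infinite codimension.*

A closed set $E\subset\mathbb T$ is a *Beurling–Carleson set* if $\int\log^+(1/\operatorname{dist}(\cdot,E))\,dm<\infty$. Equivalently, $m(E)=0$ and $\sum m(I)\log(1/m(I))<\infty$, where $I$ runs over the complementary arcs. The empty set is allowed.

**Theorem C.** *Fix $d\ge2$. A set $E\subset\mathbb T$ equals $\mathcal E(\phi)$ for some inner function $\phi$ on $\mathbb D^d$ depending on all $d$ variables if and only if $E$ is a countable union of Beurling–Carleson sets. If $\phi$ is independent of some variable, then $\mathcal E(\phi)=\mathbb T$.*

In particular, for every inner function depending on all variables, $J_\alpha$ is unitary outside a meagre set of measure zero. On the other hand, $\mathcal E(\phi)$ can be any countable set. It can also have Hausdorff dimension one in every arc, since self-similar Cantor sets of dimension less than one are Beurling–Carleson sets.

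To my knowledge, Theorem A(b) and (c), Corollary B and Theorem C are new. Part (a) follows quickly from the result of [NS] quoted above, and we include a proof. Section 6 recovers the rational case and confirms the conjecture in [ABBCS, Section 2.1] that $\operatorname{supp}\sigma_\alpha=\mathcal C_\alpha$ for all rational inner functions.

## 2. Preliminaries and proof of Theorem A(a)

We use the following standard facts. See [R, Chapters 2–3] for the first two, [Bo] for the third, and [CMR, Chapter 9] for the fourth.

* **(F1)** A function $f\in H^\infty(\mathbb D^n)$ has radial limits almost everywhere and is their Poisson integral. If $f\not\equiv0$, then $\log|f^*|\in L^1$.
* **(F2)** If $u$ is the Poisson integral of a measure $\mu$, then $u(r\,\cdot)\,m\to\mu$ weak-star. If $u$ is pluriharmonic, then $\hat\mu$ vanishes outside $\mathbb Z_+^n\cup(-\mathbb Z_+^n)$.
* **(F3)** A complex measure on $\mathbb T^n$ whose Fourier coefficients vanish outside $\mathbb Z^n_+$ is absolutely continuous.
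* **(F4)** For $b:\mathbb D\to\mathbb D$, the absolutely continuous part of $\sigma_\alpha[b]$ is $P(b^*,\alpha)m$, and the singular part is carried by $\{b^*=\alpha\}$. If $b$ is rational, the singular part is $\sum_{\eta\in\mathbb T,\ b(\eta)=\alpha}\delta_\eta/|b'(\eta)|$.

The following lemma is known [D, C]. We recall its proof because formula (2) is needed later.

**Lemma 1.** *Let $b:\mathbb D^n\to\mathbb D$ be holomorphic and let $L=\{b^*=\alpha\}$. Then $m(L)=0$ and*
$$\sigma_\alpha[b]=P(b^*,\alpha)\,m+\sigma_\alpha[b]\big|_L .$$

*Proof.* The set $L$ is Borel, and it is null by (F1) applied to $b-\alpha$. For $\zeta\in\mathbb T^n$, let $\mu_\zeta$ be the Clark measure of $\lambda\mapsto b(\lambda\zeta)$ at $\alpha$. These measures all have mass $P(b(0),\alpha)$ and depend weak-star continuously on $\zeta$. For continuous $f$, rotation invariance gives
$$\int f(\zeta)P(b(r\zeta),\alpha)\,dm(\zeta)=\iint f(\lambda\zeta)P(b(r\lambda\zeta),\alpha)\,dm(\lambda)\,dm(\zeta).$$
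Letting $r\to1$ and using dominated convergence, we get
$$\int f\,d\sigma_\alpha[b]=\int_{\mathbb T^n}\int_{\mathbb T}f(\lambda\zeta)\,d\mu_\zeta(\lambda)\,dm(\zeta).\tag{2}$$
By the monotone class theorem, (2) holds for bounded Borel $f$. If $f$ vanishes on $L$, then by (F4) the inner integral equals $\int f(\lambda\zeta)P(b^*(\lambda\zeta),\alpha)\,dm(\lambda)$. Hence $\int f\,d\sigma_\alpha[b]=\int fP(b^*,\alpha)\,dm$. ∎

Applied to the inner function $\phi$, the lemma shows that
$$\sigma_\alpha\perp m,\qquad \phi^*=\alpha\quad\sigma_\alpha\text{-a.e.}\tag{3}$$

**Slices.** Fix $j$ and expand $\phi(z)=\sum_{k\ge0}a_k(z')z_j^k$. Then $|a_k|\le1$ and $a_0=b_j$. For almost every $\zeta'$, all the limits $a_k^*(\zeta')$ exist. For such $\zeta'$ the slice $\phi_{\zeta'}(w)=\sum_k a_k^*(\zeta')w^k$ exists and is bounded by $1$ on $\mathbb D$.

Thus $\sum_k|a_k^*|^2\le1$ almost everywhere. The integral of this sum is $\|\phi\|_2^2=1$, so the sum equals $1$ almost everywhere. Hence almost every slice is inner, possibly constant.

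If $\phi$ depends on $z_j$, then $a_k\not\equiv0$ for some $k\ge1$. Since $1-|b_j^*|^2\ge|a_k^*|^2$, (F1) gives
$$\log(1-|b_j^*|)\in L^1(\mathbb T^{d-1})\quad\text{whenever $\phi$ depends on $z_j$.}\tag{4}$$

**Proof of Theorem A(a).** Write $\sigma=\sigma_\alpha$ and $\lambda_k=(\pi_j)_*(\bar\zeta_j^{\,k}\sigma)$. For $w\in\mathbb D$, comparing Poisson integrals gives
$$\sigma_\alpha[\phi(\cdot,w)]=(\pi_j)_*\big(P(w,\zeta_j)\,\sigma\big)=(\pi_j)_*\sigma+2\operatorname{Re}\sum_{k\ge1}w^k\lambda_k ,$$
and the series converges in total variation. Taking $w=0$, we obtain
$$(\pi_j)_*\sigma=\sigma_\alpha[b_j].\tag{5}$$

For $k\ge1$, (F2) shows that $\hat\lambda_k(n')=\hat\sigma(n',k)$ vanishes unless $n'\in\mathbb Z_+^{d-1}$. By (F3), $\lambda_k\ll m$. So the singular part of $\sigma_\alpha[\phi(\cdot,w)]$ is $\nu_j$ for every $w$. Lemma 1 now gives
$$\sigma_\alpha[\phi(\cdot,w)]=P(\phi_{\zeta'}(w),\alpha)\,dm(\zeta')+\nu_j .\tag{6}$$

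The measures $\sigma_\alpha[\phi_{\zeta'}]$ depend measurably on $\zeta'$ by (F2), and their masses $P(b_j^*(\zeta'),\alpha)$ are integrable. Therefore the right side of (1) defines a finite positive measure. By (6), its Poisson integral at $(z',w)$ is $P(\phi(z',w),\alpha)$. Hence this measure is $\sigma$. ∎

## 3. The decomposition and the range

Keep $\sigma=\sigma_\alpha$, and define subsets of $\mathbb T^d$ by
$$X_j=\pi_j^{-1}\{b_j^*=\alpha\},\qquad X_S=\bigcap_{j\in S}X_j,\qquad Y_S=X_S\setminus\bigcup_{j\notin S}X_j ,$$
with $X_\emptyset=\mathbb T^d$. The sets $Y_S$, for $S\subseteq[d]$, partition $\mathbb T^d$.

Call $\pi_j^{-1}(N)$ a *null $j$-cylinder* if $N$ is a Borel set with $m(N)=0$. By Lemma 1 and (1), $X_j$ is a null $j$-cylinder and
$$\sigma|_{X_j}=\nu_j\otimes m,\qquad \sigma(Z\setminus X_j)=0\ \text{ for every null $j$-cylinder }Z.\tag{7}$$

**Proof of Theorem A(b).** Let $R$ be a rotation of the $j$-th coordinate. The measure $\mu=\sigma|_{X_j}$ is $R$-invariant. For every $k$, the sets $R^{\pm1}X_k$ are null $k$-cylinders. So (7) gives
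$$\mu(RX_k\setminus X_k)=0,\qquad \mu(X_k\setminus RX_k)=\mu(R^{-1}X_k\setminus X_k)=0 .$$
Hence the restriction of $\mu$ to any Boolean combination of $X_1,\dots,X_d$ is $R$-invariant.

It follows that $\sigma|_{X_S}$ and $\sigma|_{Y_S}$ are invariant under rotations of all coordinates in $S$. We may therefore write
$$\sigma|_{X_S}=\rho_S\otimes m_S,\qquad \sigma|_{Y_S}=\tau_S\otimes m_S$$
with positive measures $\rho_S$ and $\tau_S$. For $S=[d]$ these restrictions are multiples of $m$, so they vanish by (3). This gives the decomposition into mutually singular measures.

Now let $S\subsetneq[d]$. By (3), $\rho_S$ is singular. Choose a Lebesgue null Borel set $N$ carrying both $\rho_S$ and $\nu_S$, and let $Z=N\times\mathbb T^S$. Then $Z$ carries $\sigma|_{X_S}$. Also, $Z$ is a null $j$-cylinder for each $j\in S$, so $\sigma(Z\setminus X_S)=0$. Thus $\sigma|_{X_S}=\sigma|_Z$.

As in (5), the marginal of $\sigma$ on the coordinates outside $S$ is $\sigma_\alpha[b_S]$. Hence $\rho_S=\sigma_\alpha[b_S]|_N=\nu_S$. The formula for $\tau_S\otimes m_S$ now follows from
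$$1_{Y_S}=\sum_{T\supseteq S}(-1)^{|T\setminus S|}1_{X_T}.\qquad∎$$

**Proof of Theorem A(c).** Let $H=H^2(\sigma)=J_\alpha K_\phi$, and let
$$\mathcal A=\{f\in L^\infty(\sigma):fH\subset H\}.$$
This is an algebra contained in $H$. It contains the polydisk algebra and is closed under bounded $\sigma$-a.e. convergence of sequences. Considering the dilations $g(r\,\cdot)$, we see that
$$g\in H^\infty(\mathbb D^d)\ \text{ and }\ g^*\text{ exists }\sigma\text{-a.e.}\quad\Longrightarrow\quad g^*\in\mathcal A.\tag{8}$$

Fix $j$ and regard $b_j$ as a function on $\mathbb D^d$. The set where $b_j^*$ fails to exist is a null $j$-cylinder disjoint from $X_j$, so it is $\sigma$-null by (7). Thus $b_j^*\in\mathcal A$. The powers $\big((1+\bar\alpha b_j^*)/2\big)^n$ converge boundedly to $1_{X_j}$, and therefore
$$1_{X_j}\in\mathcal A.\tag{9}$$

Next we solve the equation $\phi=\alpha$ for $\bar\zeta_j$. For rational functions this idea appears in [ABBCS, Lemma 4.1]. For $0<t<1$, the function
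$$g_t=\frac{\phi-b_j}{z_j\,(\alpha-tb_j)}$$
belongs to $H^\infty(\mathbb D^d)$. By (3), it has the radial limit
$$g_t^*=\bar\zeta_j\,\frac{\alpha-b_j^*}{\alpha-tb_j^*}\qquad\sigma\text{-a.e.},$$
so $g_t^*\in\mathcal A$ by (8). For $|u|\le1$ we have $|\alpha-u|\le|\alpha-tu|+1-t\le2|\alpha-tu|$. Hence $|g_t^*|\le2$. Letting $t\to1$ gives
$$\bar\zeta_j\,(1-1_{X_j})\in\mathcal A.\tag{10}$$

By (9) and (10), $\mathcal A$ contains $1_{Y_S}\zeta^n$ for every $n\in\mathbb Z^d$ such that $n_j\ge0$ for all $j\in S$. For fixed $S$, the closed span of these functions is $L^2(\tau_S)\otimes H^2(\mathbb T^S)$, because trigonometric polynomials are dense in $L^2(\tau_S)$. So $H$ contains the direct sum in (c).

Conversely, every holomorphic polynomial $p=\sum_S1_{Y_S}p$ lies in this direct sum, which is closed. ∎

**Proof of Corollary B.** By Theorem A(c), $J_\alpha$ is onto if and only if $\tau_S=0$ for all $S\ne\emptyset$. Otherwise its range has infinite codimension. The vanishing of these $\tau_S$ means that $\sigma(X_j)=0$ for all $j$. By (7), this means that $\nu_j=0$ for all $j$.

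By (5), the last condition is equivalent to statement 2. By Lemma 1,
$$\|\nu_j\|=P(\phi(0),\alpha)-\int P(b_j^*,\alpha)\,dm,$$
so it is also equivalent to statement 3.

Finally, $\nu_j\otimes m\le\sigma$ by (1). Conversely, suppose $0\le\rho\otimes m\le\sigma$, with $m$ in the $j$-th coordinate. Then $\rho$ is singular by (3), and $\rho\le\sigma_\alpha[b_j]$ by (5), so $\rho\le\nu_j$. This gives the equivalence with statement 4. ∎

For a holomorphic map $b:\mathbb D^n\to\mathbb D$, put $\Sigma(b)=\{\alpha\in\mathbb T:\sigma_\alpha^s[b]\ne0\}$. We have proved that
$$\mathcal E(\phi)=\Sigma(b_1)\cup\dots\cup\Sigma(b_d).\tag{11}$$

## 4. Theorem C: necessity

If $\phi$ is independent of $z_j$, then $b_j$ is inner. Hence $\Sigma(b_j)=\mathbb T$, and so $\mathcal E(\phi)=\mathbb T$. If $\phi$ depends on all variables, necessity follows from (4), (11) and the next proposition.

A related theorem of Bergman [Be], based on work of Makarov and Nikolski, concerns the boundary *points* at which a self-map of the disk has a finite angular derivative. Here we need the boundary *values* $\alpha$, arbitrary singular parts, and any number of variables.

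**Proposition 2.** *If $b:\mathbb D^n\to\mathbb D$ is holomorphic and $\log(1-|b^*|)\in L^1$, then $\Sigma(b)$ is a countable union of Beurling–Carleson sets.*

*Proof.* Put
$$M(\alpha)=P(b(0),\alpha),\qquad A(\alpha)=\int P(b^*,\alpha)\,dm .$$
By Lemma 1, $\|\sigma_\alpha^s[b]\|=M(\alpha)-A(\alpha)$. So $\Sigma(b)$ is the union of the sets
$$E_\delta=\{\alpha: A(\alpha)\le(1-\delta)M(\alpha)\},\qquad\delta=\tfrac12,\tfrac13,\dots$$
Since $|b^*|<1$ almost everywhere, Fatou's lemma shows that $A$ is lower semicontinuous. Thus each $E_\delta$ is closed.

Fix $\delta$, and choose $\varepsilon>0$ with $(1+\varepsilon)^4(1-\delta)\le1-\delta/2$. Let $t_0=1-|b(0)|$, so that $M\ge t_0/2$. For $0<t\le t_0$ put
$$A_t(\alpha)=\int_{\{1-|b^*|\ge t\}}P(b^*,\alpha)\,dm .$$
Then $A_t\le A\le M$. Since $\int_{\mathbb T}P(u,\alpha)\,dm(\alpha)=1$ for $|u|<1$, Fubini's theorem gives
$$\int_{\mathbb T}(M-A_t)\,dm=m\{1-|b^*|<t\}.\tag{12}$$

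Suppose $\beta\in E_\delta$ and $|\alpha-\beta|\le\varepsilon t$. If $1-|u|\ge t$, then each of $|\alpha-u|$ and $|\beta-u|$ is at most $1+\varepsilon$ times the other. Applying this to $u=b^*(\zeta)$ and to $u=b(0)$, we get
$$A_t(\alpha)\le(1+\varepsilon)^2A(\beta)\le(1+\varepsilon)^2(1-\delta)M(\beta)\le(1-\delta/2)M(\alpha).$$
So $M(\alpha)-A_t(\alpha)\ge\delta t_0/4$. The integrand in (12) is nonnegative everywhere, and hence
$$\frac{\delta t_0}{4}\;m\{\operatorname{dist}(\cdot,E_\delta)\le\varepsilon t\}\le m\{1-|b^*|<t\}.$$
Integrating against $dt/t$ over $(0,t_0)$ yields
$$\frac{\delta t_0}{4}\int_{\mathbb T}\log^+\frac{\varepsilon t_0}{\operatorname{dist}(\cdot,E_\delta)}\,dm\le\int_{\mathbb T^n}\log^+\frac{t_0}{1-|b^*|}\,dm<\infty .$$
Thus $E_\delta$ is a Beurling–Carleson set. ∎

## 5. Theorem C: sufficiency

We first construct a function of one variable with a prescribed set $\Sigma(b)$. We then extend it to an inner function of two variables.

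**Proposition 3.** *Let $E$ be a countable union of Beurling–Carleson sets. There is a holomorphic map $b:\mathbb D\to\mathbb D$ with $\log(1-|b^*|)\in L^1$ and $\Sigma(b)=E$.*

*Proof.* If $E=\emptyset$, take $b=0$. Otherwise write $E=\bigcup_{n\ge1}E_n$ with nonempty Beurling–Carleson sets $E_n$, allowing repetitions. Let $F_n=\{x\in[0,2\pi]:e^{ix}\in E_n\}$. By the condition on complementary arcs, the function $u_n=\log^+(1/\operatorname{dist}(\cdot,F_n))$ is integrable on $\mathbb R$. We can therefore choose integers $0<k_1<k_2<\cdots$ such that
$$\sum_n\int_{\mathbb R}\frac{u_n(t-2\pi k_n)}{1+t^2}\,dt<\infty .$$

The set $F=\bigcup_n(F_n+2\pi k_n)$ is closed, and $\{e^{ix}:x\in F\}=E$. Put $\rho(t)=\operatorname{dist}(t,F)$. Since $\log^+(1/\rho(t))\le\sum_nu_n(t-2\pi k_n)$, the function $\log^+(1/\rho)$ has a finite Poisson integral $U\ge0$ in the upper half-plane.

Consider the simply connected domain
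$$\Omega=\{x+iy:\ y>\rho(x)^2\}.$$
It lies in the upper half-plane, and $\overline\Omega\cap\mathbb R=F$. Let $f:\mathbb D\to\Omega$ be a conformal bijection, and set $b=e^{if}$.

*Step 1: integrability.* Let $x+iy\in\Omega$ with $y\le1$. The interval $|t-x|\le y$ has harmonic measure $1/2$ at $x+iy$ in the upper half-plane. On this interval, $\rho(t)\le\rho(x)+y\le2\sqrt y$. Hence $U(x+iy)\ge\frac12\log\frac1{2\sqrt y}$. It follows that
$$\log^+(1/y)\le4U(x+iy)+2\log2\qquad\text{throughout }\Omega .$$
Since $1-e^{-y}\ge\frac12\min(y,1)$, we obtain
$$0\le\log\frac1{1-|b|}\le4\,U\circ f+3\log2\qquad\text{on }\mathbb D .$$
The right side is harmonic. The mean value property and Fatou's lemma give $\log(1-|b^*|)\in L^1$.

*Step 2: $\Sigma(b)\subset E$.* Let $\alpha\in\Sigma(b)$. By (F4), $e^{if(r\zeta)}\to\alpha$ for some $\zeta\in\mathbb T$. Using a branch of the logarithm near $\alpha$ and the continuity of $r\mapsto f(r\zeta)$, we see that $f(r\zeta)$ converges to a real number $x$ with $e^{ix}=\alpha$. Then $x\in\overline\Omega\cap\mathbb R=F$, so $\alpha\in E$.

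*Step 3: $E\subset\Sigma(b)$.* Let $\alpha=e^{ix}$ with $x\in F$. Since $\rho(t)\le|t-x|$, the domain $\Omega$ contains the disk $\{t+iy:(t-x)^2+y^2<y\}$. Hence
$$\omega(z)=f^{-1}\big(x+\tfrac i2(1-z)\big)$$
is a holomorphic self-map of $\mathbb D$. The positive harmonic function
$$v(z)=P(b(\omega(z)),\alpha)=P(e^{-(1-z)/2},1)$$
satisfies $(1-r)v(r)\to4$ as $r\to1$. So its representing measure has an atom at $1$.

Suppose that $\sigma_\alpha[b]=g\,m$ with $g\in L^1$. Let $v_N$ be the Poisson integral of $\min(g,N)$, composed with $\omega$. The functions $v_N$ are bounded and harmonic, so their representing measures are absolutely continuous. Moreover $v_N\uparrow v$. Thus $v-v_N$ is represented by a positive measure of mass $v(0)-v_N(0)$, which tends to $0$.

It follows that the representing measure of $v$ is absolutely continuous, contradicting the existence of the atom. Hence $\alpha\in\Sigma(b)$. ∎

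The next proof adapts the method of successive corrections that Aleksandrov [A] used to construct inner functions in the ball. Outer functions let us dispense with any continuity assumption on $b$.

**Proposition 4.** *Let $b:\mathbb D\to\mathbb D$ be holomorphic with $\log(1-|b^*|)\in L^1$. There is an inner function $\Phi$ on $\mathbb D^2$ with $\Phi(z,0)=b(z)$ and $\Phi(0,w)=b(0)$.*

*Proof.* Consider functions $f(z,w)=\sum_{k=0}^Nc_k(z)w^k$ with $c_k\in H^\infty(\mathbb D)$. Put
$$\psi_f=1-|f^*|,\qquad e_f(\zeta)=\min_{\eta\in\mathbb T}\psi_f(\zeta,\eta).$$
Call $f$ *admissible* if $e_f>0$ almost everywhere and $\log e_f\in L^1(\mathbb T)$. Admissible functions are bounded by $1$, and $f_0(z,w)=b(z)$ is admissible.

*Claim.* If $f$ is admissible and has degree at most $N$ in $w$, there is a function
$$g(z,w)=z\,w^{N+1}\sum_{i=1}^Kh_i(z)q_i(w),$$
with $h_i\in H^\infty(\mathbb D)$ and polynomials $q_i$, such that $f+g$ is admissible and $\|g\|_2\ge\|\psi_f\|_2/32$.

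To prove the claim, write $\psi=\psi_f$. The map $\zeta\mapsto\log\psi(\zeta,\cdot)\in C_{\mathbb R}(\mathbb T)$ is defined almost everywhere. It is measurable, being a continuous function of $(c_0^*(\zeta),\dots,c_N^*(\zeta))$.

The functions $\log|q|$, where $q$ is a polynomial without zeros on $\mathbb T$, are dense in $C_{\mathbb R}(\mathbb T)$. Indeed, the real parts of polynomials $p$ are dense, and $e^p$ is a uniform limit of polynomials on $\mathbb T$. Since $C_{\mathbb R}(\mathbb T)$ is separable, there are polynomials $q_i$ and a finite or countable partition of almost all of $\mathbb T$ into nonempty measurable sets $B_i$ such that
$$\tfrac18\psi(\zeta,\eta)\le|q_i(\eta)|\le\tfrac14\psi(\zeta,\eta)\qquad(\zeta\in B_i,\ \eta\in\mathbb T).$$
In particular, $|q_i|\le1/4$ on $\mathbb T$.

Choose $K$ so that $B=B_1\cup\dots\cup B_K$ satisfies $\int_{B\times\mathbb T}\psi^2\,dm\ge\frac14\|\psi\|_2^2$. For $i\le K$, let $h_i$ be the bounded outer function with
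$$|h_i^*|=1\ \text{ on }B_i,\qquad |h_i^*|=\frac{e_f}{4K}\ \text{ off }B_i .$$
It exists because $\log e_f\in L^1$.

For almost every $\zeta$ and every $\eta$, the terms $h_i^*(\zeta)q_i(\eta)$ with $\zeta\notin B_i$ have total modulus at most $e_f(\zeta)/16\le\psi(\zeta,\eta)/16$. Therefore
$$|g^*|\le\psi/2\ \text{ on }\mathbb T^2,\qquad|g^*|\ge\psi/16\ \text{ on }B\times\mathbb T,$$
apart from a null set of $\zeta$. The first inequality gives $e_{f+g}\ge e_f/2$, so $f+g$ is admissible. The second gives $\|g\|_2\ge\|\psi\|_2/32$. This proves the claim.

Starting from $f_0$, use the claim to define $f_{n+1}=f_n+g_n$. The functions $f_0,g_0,g_1,\dots$ involve disjoint sets of powers of $w$, so they are orthogonal. Since $\|f_n\|_2\le1$, we have $\sum\|g_n\|_2^2\le1$. Thus $f_n$ converges in $H^2(\mathbb D^2)$ to a function $\Phi$ bounded by $1$. Moreover,
$$\big\|1-|f_n^*|\big\|_2\le32\|g_n\|_2\to0,$$
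so $|\Phi^*|=1$ almost everywhere. Each $g_n$ vanishes when $zw=0$, which gives the two stated identities. ∎

**End of the proof of Theorem C.** Given $E$, take $b$ from Proposition 3 and $\Phi$ from Proposition 4. Neither $\Phi(\cdot,0)$ nor $\Phi(0,\cdot)$ has unimodular boundary values, so $\Phi$ depends on both variables. Put
$$\phi(z)=\Phi(z_1,\;z_2z_3\cdots z_d).$$
Then $|\phi|\le1$ and $\|\phi\|_{H^2}=\|\Phi\|_{H^2}=1$, so $\phi$ is inner. It depends on all $d$ variables.

The function $b_1$ is the constant $b(0)$, so $\Sigma(b_1)=\emptyset$. For $j\ge2$ we have $b_j=b(z_1)$. Its Clark measure is the product of $\sigma_\alpha[b]$ with Haar measure in the remaining variables, so $\Sigma(b_j)=E$. By (11), $\mathcal E(\phi)=E$. ∎

## 6. The rational case

Let $\phi=q/p$ be a rational inner function depending on all variables, with $p$ and $q$ coprime. Then $p(0)\neq0$. Almost every slice $\phi_{\zeta'}$ is a nonconstant finite Blaschke product. By (F4), formula (1) becomes
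$$\int f\,d\sigma_\alpha=\int_{\mathbb T^{d-1}}\sum_{\eta:\ \phi(\zeta',\eta)=\alpha}\frac{f(\zeta',\eta)}{|\partial_j\phi(\zeta',\eta)|}\,dm(\zeta')+\int f\,d(\nu_j\otimes m).$$
This holds in every dimension, with singularities allowed.

For $d=2$, (F4) also gives $\nu_j=\sum_{b_j(\tau)=\alpha}\delta_\tau/|b_j'(\tau)|$, the sum being over $\tau\in\mathbb T$. By the maximum principle, $b_j(\tau)=\alpha$ if and only if the slice $\phi_\tau$ is identically $\alpha$. Together with (11), this recovers Theorems 3.3, 3.8, 4.2 and 4.3 of [ABBCS].

Still for $d=2$, the sum of the weights $1/|\partial_j\phi|$ over $\eta$ equals $P(b_j(\zeta'),\alpha)$ almost everywhere. This is an integrable rational function on $\mathbb T$, hence bounded. So the weights are essentially bounded for every $\alpha$. The corresponding statement in [ABBCS, Corollary 5.7] excludes finitely many values.

Finally, we settle the support conjecture from [ABBCS].

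**Proposition 5.** *For every nonconstant rational inner function $\phi=q/p$ on $\mathbb D^d$, with $p$ and $q$ coprime, and every $\alpha\in\mathbb T$,*
$$\operatorname{supp}\sigma_\alpha=\mathcal C_\alpha=\{\zeta\in\mathbb T^d:q(\zeta)=\alpha p(\zeta)\}.$$

*Proof.* Put $G=q-\alpha p$. Then $G(0)\ne0$. By (3), we have $\operatorname{supp}\sigma_\alpha\subset\mathcal C_\alpha\subset\{G=0\}$.

The common zero set of $p$ and $q$ in $\mathbb C^d$ has dimension at most $d-2$ and omits $0$. The cone over it therefore lies in a proper algebraic set, which meets $\mathbb T^d$ in a null set. So for almost every $\zeta\in\mathbb T^d$, the polynomials $p(\lambda\zeta)$ and $q(\lambda\zeta)$ in $\lambda$ have no common zero. By Fubini's theorem, $\lambda\mapsto\phi(\lambda\zeta)$ is also a finite Blaschke product for almost every $\zeta$. When both properties hold, every zero of $\lambda\mapsto G(\lambda\zeta)$ lies on $\mathbb T$ and is an atom of the measure $\mu_\zeta$ in (2).

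Now let $\xi\in\mathbb T^d$ satisfy $G(\xi)=0$, and let $W$ be an open neighbourhood of $\xi$ in $\mathbb T^d$. By Hurwitz's theorem, for all $\zeta$ close to $\xi$ the polynomial $G(\lambda\zeta)$ has a zero $\lambda$ close to $1$. For almost every such $\zeta$, this zero is an atom of $\mu_\zeta$ and satisfies $\lambda\zeta\in W$. Formula (2) gives $\sigma_\alpha(W)>0$. Hence $\xi\in\operatorname{supp}\sigma_\alpha$. ∎
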